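# The cost of transitive reduction for slice graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

De Oliveira Oliveira proved that a slice graph with $n$ nodes and width $c$ can be converted into a Hasse diagram generator with $n\,2^{O(c^2)}$ nodes that represents the same partial orders. We show that the optimal bound is $n\,2^{c^2/4\pm O(c)}$. For weakly saturated slice graphs, the class used for canonization and for Petri nets, we lower the exponent to $O(c^2\log\log c/\log c)$ and prove that exponent $c^{2-o(1)}$ is necessary. Both lower bounds allow the generator to have any width and to produce events in any topological order. The same methods show that the gossip monoid on $c$ people has $2^{o(c^2)}$ elements, but at least $2^{c^{2-o(1)}}$.

## 1. Introduction

A slice graph is a finite automaton that builds directed acyclic graphs (DAGs) one vertex at a time. Its width bounds the number of unfinished edges. It represents the reachability orders of the DAGs it builds. Two slice graphs are *equivalent* if they represent the same labelled partial orders. A *Hasse diagram generator* (HDG) is a slice graph that builds only Hasse diagrams. Full definitions are in Section 2. Logarithms are binary.

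### Previous results

The main theorem of de Oliveira Oliveira [1, Theorem 2 and Corollary 1] says that a slice graph with $n$ nodes and width $c$ has an equivalent HDG with $n\,2^{O(c^2)}$ nodes. The construction preserves weak saturation. It gives a saturated HDG with $2^{O(c^2)}$ nodes for all Hasse diagrams of global width at most $c$ [1, Lemma 5]. The theorem underlies the canonization results of [1], and is reused for verification and synthesis of Petri nets in [2, Lemma 4.1].

I know of no proof of a smaller upper bound, even for saturated inputs, and of no previous lower bound for the conversion.

### New results

**Theorem 1 (general slice graphs).**

(a) Every slice graph with $n$ nodes and width at most $c$ has an equivalent HDG with at most $n\,2^{c^2/4+O(c)}$ nodes.

(b) For every $c\ge7$ there is a slice graph with $O(c^2)$ nodes, width at most $c$ and three labels, for which every equivalent HDG has at least $2^{c^2/4-3c}$ nodes.

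**Theorem 2 (saturated slice graphs).**

(a) Let $\mathcal G$ be a slice graph with $n$ nodes and width at most $c$, all of whose DAGs have global width at most $c$. Then $\mathcal G$ has an equivalent HDG with at most
$$n\,2^{O(c^2\log\log c/\log c)}$$
nodes. The hypothesis on global width holds whenever $\mathcal G$ is weakly saturated, and in that case the HDG can be taken saturated.

(b) Suppose an HDG generates, with some labelling, every Hasse diagram of global width at most $c$. Then it has at least
$$2^{\,c^2/2^{O((\log c)^{2/3})}}$$
nodes. In particular, there is a saturated slice graph of width $c$, with one label and $2^{O(c\log c)}$ nodes, for which every equivalent HDG is this large.

The factor $n$ is also necessary. Let $F(n,c)$ be the worst-case size of a smallest equivalent HDG, over slice graphs with at most $n$ nodes and width at most $c$. Define $F_{\rm sat}(n,c)$ in the same way for weakly saturated inputs.

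**Corollary 3.** There is a constant $A$ such that, for large $c$,
$$F(n,c)=n\,2^{c^2/4\pm O(c)}\qquad (n\ge Ac^2),$$
and
$$\frac{c^2}{2^{O((\log c)^{2/3})}}\ \le\ \log\frac{F_{\rm sat}(n,c)}n\ \le\ O\!\left(\frac{c^2\log\log c}{\log c}\right)\qquad(n\ge2^{Ac\log c}).$$

Thus saturation makes the exponent $o(c^2)$, but no bound $n\,2^{O(c^{2-\varepsilon})}$ with $\varepsilon>0$ is possible. In particular $n\,2^{O(c\log c)}$ is impossible. A factor $c^{o(1)}$ in the saturated exponent remains undetermined.

Theorem 1(a) is a refinement of the construction in [1]. The main new arguments are the two lower bounds and the counting theorem behind Theorem 2(a). Section 7 gives applications to Petri nets and gossip.

## 2. Preliminaries

Write $[k]=\{1,\dots,k\}$. In an acyclic digraph, $u\le v$ means that there is a directed path from $u$ to $v$, possibly of length zero. As in [1], a *DAG* is finite, has labelled vertices, may have parallel edges, and has a least and a greatest vertex.

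An edge is *redundant* if some path avoiding it leads from its tail to its head. A *Hasse diagram* is a DAG with no redundant edge. The Hasse diagram of a DAG keeps one edge for each cover pair of its order. For a simple DAG it is obtained by deleting all redundant edges. The two edges at a subdivision vertex are never redundant.

A *cut* is a down-closed set of vertices, or equivalently an initial segment of a topological order. An edge *crosses* the cut if its tail is inside and its head is outside. The *global width* of a DAG is the largest number of edges crossing a cut.

A *slice* has one labelled centre vertex, a numbered in-frontier and a numbered out-frontier. Each frontier position meets exactly one wire. A wire runs from the in-frontier to the centre, from the centre to the out-frontier, or from the in-frontier to the out-frontier. The width of the slice is the size of its larger frontier. Consecutive slices are glued by joining equally numbered positions.

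A *slice graph* is a finite digraph whose *nodes* carry slices, such that the slices at the two ends of an arc can be glued. Its width is the largest width of its slices, and $|\mathcal G|$ denotes its number of nodes. A node is *initial* if its in-frontier is empty and *final* if its out-frontier is empty. An *accepting walk* goes from an initial to a final node. Gluing its slices generates a graph, which is required to be a DAG in the above sense, together with a topological order. The frontiers list the edges crossing the successive cuts.

A slice graph is *weakly saturated* if every DAG it generates is generated in every topological order. It is *saturated* if, in addition, all numberings of the frontiers occur.

Our lower bounds use *splicing*: if two accepting walks visit the same node, the prefix of one followed by the suffix of the other is accepting.

The next lemma is essentially [1, Lemma 3].

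**Lemma 4.** A DAG has global width at most $c$ if and only if its edges can be covered by at most $c$ directed paths.

*Proof.* A path crosses each cut at most once, which proves one direction. For the other, order the edges by putting $e<f$ if the head of $e$ is at most the tail of $f$. All edges of an antichain cross the cut generated by their tails. Antichains therefore have size at most $c$. By Dilworth's theorem [3], at most $c$ chains cover the edges, and each chain extends to a path. ∎

We also use [1, Lemma 4]: there is a saturated slice graph $\mathcal U_c$ of width $c$, with $2^{O(c\log c)}$ nodes, that generates exactly the one-label DAGs of global width at most $c$. Its nodes record a positive integer flow of total value $c$ on the wires.

## 3. The conversion

The *tail preorder* of a frontier along an accepting walk is the relation $R$ on its positions given by
$$iRj\iff \text{the tail of edge }i\ \le\ \text{the tail of edge }j.$$

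**Lemma 5.** Let $\mathcal G$ have $n$ nodes and width at most $c$. Let $\mathcal R$ be the set of tail preorders occurring along its accepting walks. Then $\mathcal G$ has an equivalent HDG with at most $4^cn|\mathcal R|$ nodes. If $\mathcal G$ is weakly saturated, it has an equivalent saturated HDG with at most $(c!)^24^cn|\mathcal R|$ nodes.

*Proof.* Consider a slice with tail preorder $R$ on its in-frontier. Let $J$ be the set of in-positions whose wires end at the centre. The tail preorder $R'$ on the out-frontier is determined as follows.

- On passing wires it agrees with $R$.
- Wires starting at the centre are related to each other in both directions.
- A wire starting at the centre is not below any passing wire.
- The passing wire at in-position $i$ is below a wire starting at the centre exactly when $iRj$ for some $j\in J$.

Take as new nodes the tuples $(v,R,K,K')$. Here $v$ is a node of $\mathcal G$, $R\in\mathcal R$ is a preorder on its in-frontier, and $K,K'$ are the sets of *kept* in-positions and out-positions. We require:

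1. A passing wire is kept at one end if and only if it is kept at the other.
2. A position $i\in J$ is kept if and only if every $j\in J$ with $iRj$ satisfies both $jRi$ and $j\ge i$.

The new node carries the slice of $v$ with the unkept wires removed and the remaining positions renumbered in order. Put an arc from $(v,R,K,K')$ to $(w,R',K',K'')$ whenever $v\to w$ is an arc and $R'$ is the update of $R$.

Condition 2 says that the tail of edge $i$ is covered by the centre, and that $i$ is the first of the parallel edges with that tail. Condition 1 propagates this decision along the whole edge. Hence every accepting walk of $\mathcal G$ has exactly one lift. The lift generates the Hasse diagram of the original DAG, in the same vertex order.

Delete all nodes that lie on no such lift. Hasse diagrams are connected, so a remaining node is initial or final exactly when its first component is. The accepting walks are therefore exactly the lifts. This proves the first assertion.

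A DAG and its Hasse diagram have the same topological orders, so weak saturation is preserved. To obtain saturation, proceed as in [1]: make a copy of each node for each pair of permutations of its two frontiers, and require consecutive nodes to use the same permutation on their common frontier. ∎

The construction is effective. Remove the nodes of $\mathcal G$ that lie on no accepting walk, and generate the tuples by forward search.

**Proof of Theorem 1(a).** Kleitman and Rothschild [4] proved that there are $2^{k^2/4+O(k)}$ partial orders on $[k]$. A preorder with $k\ge1$ classes on at most $c$ points is specified by a set of class representatives, a map from the other points to the representatives, and a partial order on the representatives. For a given ground set this allows at most $2^ck^{c-k}2^{k^2/4+O(k)}$ choices. Since
$$(c-k)\log k\le(c-k)(1+k/2)\le c+\frac{c^2-k^2}{4},$$
summing over $k$ and the frontier sizes gives $|\mathcal R|\le2^{c^2/4+O(c)}$. Apply Lemma 5. ∎

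## 4. The general lower bound

We prove Theorem 1(b) using the standard fooling set for set disjointness [5]. The difficulty is that an equivalent HDG may reorder the events. We handle this by recording the two sets on a chain, and by counting edges before and after a splice.

Let $k=\lfloor(c-5)/2\rfloor$. For $X,Y\subseteq[k]^2$, build a DAG $G(X,Y)$ from the following paths, where $i\in[k]$ and $0\le j\le k+1$:

- *rows* $\bot,a_i,b_i,\top$;
- *columns* $\bot,p_{1j},\dots,p_{kj},q_{1j},\dots,q_{kj},\top$;
- *sending paths* $a_i,u_{i0},\dots,u_{i,k+1}$;
- *receiving paths* $v_{i0},\dots,v_{i,k+1},b_i$;
- one *tape* $\bot,x_{11},\dots,x_{kk},y_{11},\dots,y_{kk},\top$, each half indexed by $[k]^2$ in lexicographic order.

Add a *message edge* $u_{ij}\to p_{ij}$ if $(i,j)\in X$ or $j=k+1$. Add a message edge $q_{ij}\to v_{ij}$ if $(i,j)\in Y$ or $j=0$. The two extra columns ensure that $\bot$ is least and $\top$ is greatest. Now subdivide once every edge other than the edges $a_i\to b_i$.

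Label $x_{ij}$ with $1$ if $(i,j)\in X$ and with $0$ otherwise. Label $y_{ij}$ in the same way according to $Y$. All other vertices have label $*$.

**A small slice graph generates these DAGs.** Use the following topological order.

1. List $\bot$.
2. For each $i$ in turn, list $a_i$ and then the blocks $(u_{ij},p_{ij},x_{ij})$ for $j=0,\dots,k+1$.
3. For each $i$ in turn, list the blocks $(q_{ij},v_{ij},y_{ij})$ for $j=0,\dots,k+1$, and then $b_i$.
4. List $\top$.

Omit tape vertices that do not exist. Put subdivision vertices immediately after the tails of their original edges, in the same block if the tail is in a block.

Each cut in this order is crossed by at most $k$ rows, $k+2$ columns, the tape, one sending or receiving path, and one message. The width is at most $2k+5\le c$.

Number all frontiers using one fixed order on the possible edges. Each block has constant size and at most two versions. The slices outside the blocks and the frontiers between blocks do not depend on $X,Y$. Offering the versions of each block as alternatives gives a slice graph with $O(k^2)$ nodes that generates exactly the DAGs $G(X,Y)$.

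**Every equivalent HDG is large.** Only an edge $a_i\to b_i$ can be redundant. Any other path from $a_i$ to $b_i$ must follow sending path $i$, then one column, then receiving path $i$. Such a path exists exactly when $(i,j)\in X\cap Y$ for some $j$. Let $r(X,Y)$ be the number of indices $i$ for which this happens. The Hasse diagram of $G(X,Y)$ has
$$h(X,Y)=h_0+2|X|+2|Y|-r(X,Y)\tag{1}$$
edges, where $h_0$ depends only on $k$.

Let $\mathcal H$ be an equivalent HDG. Each of its accepting walks generates the Hasse diagram of some $G(X,Y)$. Since the tape is a chain, the labels $0$ and $1$ along the walk spell $X$ followed by $Y$.

For each $X$, choose a walk for $G(X,\overline X)$, where $\overline X=[k]^2\setminus X$. Record the node at which it produces $x_{kk}$. Suppose $X$ and $Z$ give the same node. Exchange the two suffixes there. The resulting accepting walks spell $(X,\overline Z)$ and $(Z,\overline X)$, so they generate the corresponding Hasse diagrams.

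The number of edges generated by a walk is the sum of the out-degrees of its centre vertices. The exchange therefore preserves the total:
$$h(X,\overline X)+h(Z,\overline Z)=h(X,\overline Z)+h(Z,\overline X).$$
By (1), $r(X,\overline Z)+r(Z,\overline X)=0$, and so $X=Z$. Thus
$$|\mathcal H|\ge2^{k^2}\ge2^{c^2/4-3c}.\qquad∎$$

## 5. Few paths induce few orders

Let $\mathcal M_c$ be the family of relations
$$\{(i,j)\in[c]^2:x_i\le x_j\},$$
where $x_1,\dots,x_c$ are vertices, not necessarily distinct, of an acyclic digraph whose edges are covered by at most $c$ paths. The digraph may be arbitrarily large.

**Theorem 6.** $\log|\mathcal M_c|=O(c^2\log\log c/\log c)$.

Given such a digraph, let $\Pi$ be the indexed family consisting of the covering paths and the $c$ one-vertex paths $(x_j)$. Thus $|\Pi|\le2c$. Let $\mu(i,j)$ be the number of members of $\Pi$ that meet the interval $\{v:x_i\le v\le x_j\}$.

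The proof is a double count. Lemma 7 shows that all but a few comparable pairs are witnessed by many paths. Lemma 8 limits what a single path can witness.

**Lemma 7.** For every $i$ and every integer $h\ge1$, at most $2^{h-1}$ indices $j$ satisfy $x_i\le x_j$ and $\mu(i,j)\le h$.

*Proof.* Consider the paths $\pi\in\Pi$ that contain a vertex $\ge x_i$, and let $y_\pi$ be the first such vertex on $\pi$. We arrange these paths in a tree whose root is the one-vertex path with index $i$.

If $\pi$ is not the root and $y_\pi=x_i$, its parent is the root. If $y_\pi>x_i$, choose an edge $z\to y_\pi$ with $z\ge x_i$, and take as parent a covering path $\pi'$ containing that edge. Then $y_{\pi'}\le z<y_\pi$, so this does define a tree. In both cases $y_\pi$ lies on the parent of $\pi$. Order the children $\pi$ of each path by the positions of their vertices $y_\pi$ on it, breaking ties arbitrarily.

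Suppose $\pi$ is reached from the root by taking child number $r_1$, then child number $r_2$, and so on up to $r_s$. The root and the first $r_t$ children at each step $t$ are $1+r_1+\dots+r_s$ distinct members of $\Pi$. Each such member $\pi'$ satisfies $x_i\le y_{\pi'}\le y_\pi$. For the one-vertex path $\pi=(x_j)$ this gives
$$\mu(i,j)\ge1+r_1+\dots+r_s.$$
There are exactly $2^{h-1}$ sequences of positive integers with sum at most $h-1$, including the empty sequence. Distinct indices $j$ have distinct sequences. ∎

A *staircase* is a set $\{(i,j)\in[c]^2:\alpha_i<\beta_j\}$, where the real numbers $\alpha_i,\beta_j$ satisfy $\alpha_i\ne\beta_j$ for all $i,j$.

**Lemma 8.** Every $E\subseteq[c]^2$ has a subset $X$ with $|X|\ge|E|/2$ such that every staircase $S$ with $S\cap E\subseteq X$ satisfies $|S\cap E|<32c$.

*Proof.* Call the sets $S\cap E$ *traces*. A trace is determined, among subsets of $E$, by its row and column sums. This is a form of the classical fact that an acyclic orientation is determined by its out-degrees. Indeed, $S\cap E$ is the unique subset $W\subseteq E$ maximizing $\sum_{(i,j)\in W}(\beta_j-\alpha_i)$, and this sum depends only on the row and column sums of $W$.

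Hence, for $\ell=tc$ with $t\ge32$, the number of traces of size $\ell$ is at most
$$\binom{\ell+c}{c}^2\le\bigl(e(t+1)\bigr)^{2c}\le2^{\ell/2}.$$
Choose $X\subseteq E$ uniformly at random. The probability that it contains a trace of size at least $32c$ is at most $\sum_{\ell\ge32c}2^{-\ell/2}<1/2$. The probability that $|X|\ge|E|/2$ is at least $1/2$. So a suitable $X$ exists. ∎

**Proof of Theorem 6.** Suppose $\mathcal M_c$ *shatters* $E\subseteq[c]^2$, meaning that every subset of $E$ has the form $M\cap E$ with $M\in\mathcal M_c$. Take $X$ from Lemma 8, and take a digraph whose relation $M$ satisfies $M\cap E=X$.

For $\pi=(w_1,\dots,w_t)\in\Pi$, let $S_\pi$ be the set of pairs $(i,j)$ such that $x_i\le w_s\le x_j$ for some $s$. This is a staircase. To see this, let $\alpha_i$ be the least $s$ with $x_i\le w_s$, or $t+1$ if there is none. Let $\beta_j-\frac12$ be the greatest $s$ with $w_s\le x_j$, or $0$ if there is none.

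Since $S_\pi\subseteq M$, we have $S_\pi\cap E\subseteq X$. Therefore
$$\sum_{(i,j)\in X}\mu(i,j)=\sum_{\pi\in\Pi}|S_\pi\cap E|\le64c^2.$$
Separate the pairs with $\mu(i,j)\le h$ from the others. Lemma 7 gives
$$|E|/2\le|X|\le c\,2^{h-1}+64c^2/h.$$
With $h=\lceil\frac12\log c\rceil$, every shattered set has size at most some integer $V=\Theta(c^2/\log c)$.

The Sauer–Shelah lemma [6] says that a family on $N$ points shattering no set larger than $V$, where $1\le V\le N$, has at most $(eN/V)^V$ members. Apply it with $N=c^2$ and $c$ large. ∎

**Proof of Theorem 2(a).** By Lemma 4, every tail preorder of $\mathcal G$ is the restriction of a member of $\mathcal M_c$ to some $[p]$ with $0\le p\le c$. Thus $|\mathcal R|\le(c+1)|\mathcal M_c|$. Apply Lemma 5 and Theorem 6.

If $\mathcal G$ is weakly saturated, every cut of every generated DAG occurs along an accepting walk, so the global width is at most $c$. The factor $(c!)^2$ needed for saturation is absorbed in the bound. ∎

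## 6. The saturated lower bound

The DAGs of Section 4 can have global width of order $c^2$, because many messages can be pending at once. We now need to store $c^{2-o(1)}$ bits in a DAG covered by only $c$ paths.

The construction uses Behrend's spheres [7], arranged as in the induced matchings of Ruzsa and Szemerédi [8], and applies them recursively. The same paths are reused in successive rounds, an idea that also appears in the temporal graphs of Axiotis and Fotakis [9].

### 6.1 Parameters

Let $d$ be a large integer and put $\Gamma=(\mathbb Z/q\mathbb Z)^d$, where $q=2^{d+2}-1$. Multiplication by $2$ is invertible on $\Gamma$.

Let $D$ be a largest subset of $\{0,\dots,2^d-1\}^d$ on which the Euclidean norm is constant. There are at most $d4^d$ possible norms, so
$$2^{d^2-3d}\le|D|\le2^{d^2}.$$
Regard $D$ as a subset of $\Gamma$ and fix a linear order on it. Order its powers lexicographically. For $\lambda\in\{1,-\frac12\}$ put
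$$\Delta_\lambda=\{(\lambda+1)y-\lambda x:\ x,y\in D,\ x\ne y\}\subseteq\Gamma.$$

**Lemma 9.** The sets $D$, $\Delta_1$ and $\Delta_{-1/2}$ are pairwise disjoint.

*Proof.* A common element of two of them gives one of the equations
$$2y=x+z,\qquad 2z=x+y,\qquad 4y=2x+z+w,$$
with all variables in $D$ and $x\ne y$. All coordinates on both sides lie in $[0,q-1]$, so the equation holds over the integers. It expresses a point of a sphere as a convex combination, with positive coefficients, of points of that sphere. Strict convexity forces all the points to coincide, contradicting $x\ne y$. ∎

### 6.2 Two networks

For each $\lambda$ and $0\le\ell\le d$ we define a network $N_\ell^\lambda$. It has a bottom $\bot$, a top $\top$, inputs $I(a)$ and outputs $O(b)$ for $a,b\in\Gamma^\ell$. Its edges are either *ordinary edges* or *switches*. The switches are indexed by $\Gamma^\ell\times D^\ell$.

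At every level there are ordinary edges $\bot\to I(a)\to\top$ and $\bot\to O(b)\to\top$ for all $a,b$. For $\ell=0$, add one switch from the unique input to the unique output.

For $\ell\ge1$, add a copy $C(g,x)$ of $N_{\ell-1}^\lambda$ for each $(g,x)\in\Gamma\times D$, and the following ordinary edges.

- *Series edges.* For each $g$, join the copies $C(g,x)$ in increasing order of $x$, with an edge from the top of each copy to the bottom of the next. Join $\bot$ to the first bottom, and the last top to $\top$.
- *Connecting edges.* For all $\hat a,\hat b\in\Gamma^{\ell-1}$, join $I(g+\lambda x,\hat a)$ to input $\hat a$ of $C(g,x)$. Join output $\hat b$ of $C(g,x)$ to $O(g+(\lambda+1)x,\hat b)$.

Switch $(\hat a,\hat x)$ of $C(g,x)$ receives the index $\bigl((g+\lambda x,\hat a),(x,\hat x)\bigr)$. Every index is used exactly once.

The network is acyclic. Its bottom and top are least and greatest even when all switches are removed. For a set $X$ of indices, let $N_\ell^\lambda(X)$ be the network in which only the switches in $X$ are retained.

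**Lemma 10.**

(a) The edges of $N_\ell^\lambda(X)$ are covered by $f_\ell=|\Gamma|^\ell\bigl(3+2\ell(|D|+1)\bigr)$ paths from bottom to top.

(b) Let switch $\sigma=(a,x)$ go from $u_\sigma$ to $v_\sigma$. There is a path of ordinary edges from $I(a)$ to $u_\sigma$. For every $y\in D^\ell$ with $y\ge x$, there is a path of ordinary edges from $v_\sigma$ to $O(a-\lambda x+(\lambda+1)y)$. In particular there is one to $O(a+x)$.

(c) Suppose $I(a)\le O(b)$ in $N_\ell^\lambda(X)$. If $b-a\in D^\ell$, then $(a,b-a)\in X$. Otherwise, the first of the $\ell$ components of $b-a$ that is outside $D$ belongs to $\Delta_\lambda$.

*Proof.* All three statements are immediate for $\ell=0$. We use induction.

(a) For each $g$, concatenate the covers of the copies $C(g,x)$. The whole series is then covered by $f_{\ell-1}$ paths. Use one more path for each of the $2|D||\Gamma|^\ell$ connecting edges. Finally add the $2|\Gamma|^\ell$ two-edge paths through the inputs and outputs. The total is $f_\ell$.

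(b) The switch lies in $C(g,x_1)$, where $g=a_1-\lambda x_1$. The path from $I(a)$ comes from a connecting edge and induction. So does the path to the output when $y_1=x_1$. If $y_1>x_1$, go from $v_\sigma$ to the top of $C(g,x_1)$ and along the series to the bottom of $C(g,y_1)$. From there every output of that copy is reachable, and a connecting edge finishes the path.

(c) A path from $I(a)$ to $O(b)$ enters a copy $C(g,x)$, stays in the series belonging to $g$, and leaves from a copy $C(g,y)$. Thus
$$b_1-a_1=(\lambda+1)y-\lambda x.$$
If $x\ne y$, this component lies in $\Delta_\lambda$, and hence outside $D$. If $x=y$, it equals $x\in D$, and the interior of the path stays in $C(g,x)$. Apply induction to that copy. ∎

### 6.3 A family of Hasse diagrams

Put
$$m=|\Gamma|^d,\qquad L=|D|^d,\qquad\Sigma=\Gamma^d\times D^d.$$
For $X\subseteq\Sigma$, construct $H(X)$ as follows.

1. Take $N_d^1(X)$ and a disjoint copy of $N_d^{-1/2}(\Sigma\setminus X)$ with all edges reversed. Use primes for the second network.
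2. Add *links* $O(b)\to O'(b)$ and *test edges* $I(a)\to I'(a)$ for all $a,b$.
3. Add a new least vertex with edges to the least vertices of both networks. Dually, add a new greatest vertex.
4. Subdivide once every edge other than the test edges.

**Lemma 11.** $H(X)$ is a Hasse diagram of global width at most $2f_d+2m$.

*Proof.* The width bound follows from Lemmas 4 and 10(a), using one additional path for each link and test edge.

Only a test edge can be redundant. No input of the first network reaches a different input. A path from $I(a)$ to $I'(a)$ avoiding their test edge must therefore use a link $O(b)\to O'(b)$. Then $I(a)\le O(b)$ in both $N_d^1(X)$ and $N_d^{-1/2}(\Sigma\setminus X)$.

Apply Lemma 10(c) to both networks. If $b-a\in D^d$, then $(a,b-a)$ lies in $X$ and in its complement. Otherwise, the first component of $b-a$ outside $D$ lies in $\Delta_1\cap\Delta_{-1/2}$. Both conclusions are impossible. ∎

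The *skeleton* is the part of $H(X)$ left after deleting the subdivided switches and their subdivision vertices. It does not depend on $X$. From now on $v_\sigma$ refers to the first network. Call $\sigma=(a,x)$ *open* at a cut $U$ if
$$v_\sigma\in U\quad\text{and}\quad O(a+x)\notin U.$$

**Lemma 12.** Every topological order of $H(X)$ has an initial segment at which at least $L(L-1)/4$ indices are open.

*Proof.* Let $t(b)\in[m]$ be the rank of $O(b)$ among the $m$ outputs of the first network in the given order. Let $U_s$ be the initial segment ending with the output of rank $s$.

Write an index as $(g+x,x)$, with $g\in\Gamma^d$ and $x\in D^d$. By Lemma 10(b), it is open at $U_s$ whenever
$$\min_{y\ge x}t(g+2y)\le s<t(g+2x).$$
Fix $x$, and let $r$ be the number of $y\in D^d$ with $y\ge x$. The sum $\sum_g t(g+2y)$ does not depend on $y$. Hence
$$\sum_g\Bigl(t(g+2x)-\min_{y\ge x}t(g+2y)\Bigr)
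=\sum_g\Bigl(\frac1r\sum_{y\ge x}t(g+2y)-\min_{y\ge x}t(g+2y)\Bigr).$$
For each $g$, the $r$ numbers $t(g+2y)$ are distinct integers. Their mean exceeds their minimum by at least $(r-1)/2$. The displayed sum is therefore at least $m(r-1)/2$.

As $x$ varies, $r$ takes each value $1,\dots,L$ once. So there are at least $mL(L-1)/4$ pairs $(\sigma,s)$ with $\sigma$ open at $U_s$. Average over the $m$ values of $s$. ∎

### 6.4 Proof of Theorem 2(b)

Given large $c$, choose the largest $d$ with $d^3+4d^2\le\log c$. Since $m\le2^{d^3+2d^2}$ and $|D|\le2^{d^2}$,
$$2f_d+2m=m\bigl(8+4d(|D|+1)\bigr)\le c.\tag{2}$$
By the maximality of $d$,
$$\log L\ge d^3-3d^2=\log c-O\bigl((\log c)^{2/3}\bigr).\tag{3}$$

All the graphs $H(X)$ are subgraphs of one graph, obtained by retaining every switch in both networks. We use it to name their edges. Each network contains $(|\Gamma||D|)^{d-\ell}$ copies at level $\ell$, and each copy accounts for $O(|\Gamma|^\ell)$ edges, including those joining it to the next level. The number of names is thus $B=O(dmL)=c^{O(1)}$.

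Let $\mathcal H$ be as in the theorem. By Lemma 11 and (2), it generates a labelling of every $H(X)$. For each $X$, fix an accepting walk, an identification of its DAG with $H(X)$, and a cut given by Lemma 12. The *signature* of $X$ consists of

- the node of $\mathcal H$ that produces the last vertex of the cut, and
- the names of the edges in its out-frontier, listed in order.

At most $c$ edges cross the cut, so there are at most $|\mathcal H|(B+1)^c$ signatures.

The signature determines which skeleton vertices lie in the cut. Indeed, fix a skeleton path from the least vertex to a skeleton vertex $v$. Then $v$ lies in the cut exactly when this path contains no listed edge. In particular, the signature determines the open indices.

*Claim. If $X$ and $Z$ have the same signature, they agree on every open index.*

Suppose not. By symmetry, let $\sigma=(a,x)\in X\setminus Z$ be open. Splice the prefix for $X$ to the suffix for $Z$. Since the two lists agree, crossing edges are glued according to their names. The resulting DAG contains three consecutive paths.

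1. A path from $I(a)$ through switch $\sigma$ to $v_\sigma$. It exists in $H(X)$ by Lemma 10(b). It lies in the prefix because $v_\sigma$ does.
2. A skeleton path from $v_\sigma$ to $O(a+x)$. It crosses both original cuts at the same named edge, so it survives the splice.
3. A path from $O(a+x)$ through its link and the second network to $I'(a)$. It exists in $H(Z)$ by Lemma 10(b), because $\sigma\in\Sigma\setminus Z$. It lies in the suffix because $O(a+x)$ does.

The first path shows that $I(a)$ is inside the cut for $X$. The third shows that $I'(a)$ is outside the cut for $Z$. The cuts agree on the skeleton, so the test edge $I(a)\to I'(a)$ crosses both and survives the splice. It is now redundant. This contradicts the assumption that $\mathcal H$ is an HDG, and proves the claim.

Each signature therefore belongs to at most $2^{|\Sigma|-L(L-1)/4}$ of the $2^{|\Sigma|}$ sets $X$. Using (3),
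$$\log|\mathcal H|\ge\frac{L(L-1)}4-c\log(B+1)\ge\frac{c^2}{2^{O((\log c)^{2/3})}}.$$
Every HDG equivalent to $\mathcal U_c$ satisfies the hypothesis, which gives the last assertion of the theorem. ∎

## 7. Consequences

**Proof of Corollary 3.** The upper bounds are Theorems 1(a) and 2(a). For the lower bounds, let $n_0$ be the size of the example in Theorem 1(b) or 2(b). Take the disjoint union of $\lfloor n/n_0\rfloor$ copies, with pairwise disjoint label sets. This preserves width and saturation.

In an equivalent HDG, every accepting walk uses labels from only one copy. The nodes carrying the labels of a given copy thus form an HDG equivalent to that copy. These node sets are disjoint, so the lower bounds add. The loss of a factor at most $2n_0$ is absorbed in the stated error terms. ∎

### Petri nets

We use the conventions of [1]. Every transition consumes and produces at least one token, and each causal order has an added first and last event. We assume that the initial marking is nonempty.

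**Corollary 13.** Let $(P,T)$ be a $k$-bounded place/transition net, and put $c=k|P|$. Its causal orders are represented by a saturated HDG with $(|T|+2)\,2^{O(c^2\log\log c/\log c)}$ nodes. There is a $c$-bounded net with one place and $c$ transitions for which every HDG representing its causal orders has at least $2^{c^{2-o(1)}}$ nodes.

*Proof.* Regard the conditions of a process as edges between its events. The edges crossing a nontrivial cut form a reachable marking, so there are at most $c$ of them.

Take as nodes the slices of width at most $c$ with wires coloured by places, such that the centre consumes and produces the tokens prescribed by its label. The first event has empty in-frontier and produces the initial marking. The last event consumes all remaining tokens. Join nodes whose frontier colours agree. This gives a saturated slice graph for the causal orders with $(|T|+2)2^{O(c\log c)}$ nodes. Apply Theorem 2(a).

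For the lower bound, take one place with $c$ tokens and transitions $t_1,\dots,t_c$, where $t_j$ consumes and returns $j$ tokens. Cover $H(X)$ by exactly $c$ paths from its least to its greatest vertex, allowing repetitions. Label an internal vertex $t_j$ if $j$ of these paths contain it. The paths then describe the tokens of a process whose causal order has Hasse diagram $H(X)$. The proof in Section 6.4 applies. ∎

### The gossip monoid

Suppose $c$ people each start with their own secret, and in each telephone call the two participants exchange everything they know. The possible knowledge matrices form the *gossip monoid* $G_c$. Brouwer, Draisma and Frenk [10] computed its size for $c\le9$. Fenner, Johnson and Kambites [11] highlight the problem of determining its size, and prove that membership is NP-complete. I know of no earlier proof of either bound below.

**Corollary 14.**
$$\frac{c^2}{2^{O((\log c)^{2/3})}}\le\log|G_c|\le O\!\left(\frac{c^2\log\log c}{\log c}\right).$$

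*Proof.* Represent a call sequence by an acyclic digraph with one vertex for each call and a start and end vertex for each person. Each person contributes a path through their calls. Reachability among the $2c$ start and end vertices determines the knowledge matrix. Thus $|G_c|\le|\mathcal M_{2c}|$, and Theorem 6 gives the upper bound.

For the lower bound, use $N_d^1(X)$ with $d$ as in Section 6.4. Assign one person to each of its $f_d$ covering paths. Assign a further person to each input and each output, regarded as a one-vertex path. By (2), $c$ people suffice.

Process the vertices in topological order. At each vertex, let the people whose paths contain it exchange all their knowledge by calls among themselves. The person at $O(b)$ learns the secret of the person at $I(a)$ exactly when $I(a)\le O(b)$. By Lemma 10(b,c), for $(a,x)\in\Sigma$ this happens with $b=a+x$ exactly when $(a,x)\in X$. Hence $|G_c|\ge2^{mL}\ge2^{L^2}$, and (3) completes the proof. ∎
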